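\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{question}{Question}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FK}{\mathfrak{K}}
\newcommand{\wt}{\mathbin{\overline{\otimes}}}
\newcommand{\bwt}{\mathop{\overline{\bigotimes}}\nolimits}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
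\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Unique factorization for triangular algebras]{Unique Factorization for
Tensor Products of Weak$^*$-Closed Triangular Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that any two tensor decompositions of a weak$^*$-closed triangular
operator algebra with no reducing subspaces have a common refinement. The
algebras act on separable Hilbert spaces and need not be reflexive, and there
may be infinitely many factors. Consequently, a tensor product of prime algebras
determines its factors, and such products are classified up to isometric
isomorphism by a Kakutani condition on the reference vectors. When the factors
are finite dimensional, a ring isomorphism already determines them. This
classifies Arveson's algebras over $\{0,1\}^{\Nb}$ for all product measures of
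full support. The main step extends Hashimoto's refinement theorem to ordered
measure spaces, by means of an entropy inequality for monotone couplings.
\end{abstract}

\subjclass[2020]{47L35, 47L45, 06A06, 60E15}
\keywords{triangular algebra, CSL algebra, tensor product, unique factorization}

\maketitle

\section{Introduction}

Hashimoto \cite{Has51} proved that any two direct product decompositions of a
connected partially ordered set have a common refinement. A triangular algebra
of matrices is spanned by the matrix units supported on a partial order, so his
theorem describes all the ways in which a connected algebra of this kind splits
as a tensor product. Power \cite{Pow89, Pow90} later obtained classification
theorems for norm closed tensor products of triangular algebras, with a
topological binary relation in the role of the partial order. For
weak$^*$-closed algebras the order lives on a measure space, and to our knowledge
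the unique factorization problem has remained open, even for CSL algebras. In
this paper we solve it for isometric isomorphisms between weak$^*$-closed
triangular algebras, with finitely or infinitely many factors.

The following terminology is used throughout. The diagonal of an algebra
$\CA \subseteq B(\CH)$ is
\[
  \diag \CA := \CA \cap \CA^*,
\]
and $\CA$ is \emph{triangular}, in the sense of Kadison and Singer \cite{KS60},
if $\diag\CA$ is a maximal abelian self-adjoint algebra (masa) in $B(\CH)$. Our
standing convention is that \emph{Hilbert spaces are separable, index sets are
countable, and triangular algebras are weak$^*$-closed.} We call $\CA$
\emph{connected} if it has no non-trivial reducing subspace. We write $\simeq$
for unitary equivalence, and $\CA\wt\CB$ for the weak$^*$-closed span of the
operators $A \otimes B$. Given unital algebras $\CA_i \subseteq B(\CH_i)$ and
unit vectors $\xi_i \in \CH_i$, we write
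\[
  \bwt_i (\CA_i, \xi_i), \quad \text{or simply} \quad \bwt_i \CA_i,
\]
for the weak$^*$-closed algebra generated by the $\CA_i$ on von Neumann's tensor
product $\bigotimes_i (\CH_i, \xi_i)$ \cite{vN39}. A connected triangular algebra
$\CA \neq \Cb$ is \emph{prime} if $\CA \simeq \CA_1 \wt \CA_2$, with $\CA_1$ and
$\CA_2$ triangular, forces $\CA_1 = \Cb$ or $\CA_2 = \Cb$.

Tensor products of such algebras have been studied since Arveson's paper
\cite{Arv74}, which showed that the lattices of increasing subsets of
$\{0,1\}^{\Nb}$ attached to different Bernoulli measures are not isomorphic.
Gilfeather, Hopenwasser and Larson \cite{GHL84} computed the invariant subspace
lattice of a tensor product of CSL algebras, and Wagner \cite{Wag88} represented
infinite tensor products of CSLs on product measure spaces. Recently Katsoulis,
Miao, Wu and Yuan \cite{KMWY26} proved that the algebra of a multiplicity free
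CSL can be recovered from its minimal tensor product with an algebra containing
the compact operators. Unique factorization is also known in two quite different
situations, namely for split finite dimensional local algebras \cite{Sak26} and
for certain II$_1$ factors \cite{OP04}. None of these results compares two
arbitrary decompositions of a triangular algebra whose diagonal is not atomic.

Section~2 contains the measure theory. Hashimoto's argument passes from a
comparable pair $(u_1,u_2) \leq (v_1,v_2)$ in a product to the intermediate point
$(u_1,v_2)$. In a measure space the set of comparable pairs may be null, and the
intermediate points may all lie in a null set on which a given isomorphism means
nothing. We work instead with monotone couplings of measures, and show that the
coupling can always be changed so that the law of the intermediate point is
absolutely continuous (Proposition~\ref{prop:corner}). This comes from an
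inequality for couplings of maximal entropy. It is related to the entropic forms
of the four functions theorem in \cite{GRST19, MMR25} and to the routing theorem
of Lehman and Ron \cite{LR01}, but it holds for a product of two arbitrary finite
partial orders. With it we prove the refinement theorem for ordered measure
spaces.

In Section~3 we return to operator algebras. Our main result,
Theorem~\ref{thm:main}, states that if $\CA_i$ and $\CB_j$ are connected
triangular algebras and $\bwt_i \CA_i$ is isometrically isomorphic to
$\bwt_j \CB_j$, then there are connected triangular algebras $\CC_{ij}$ with
\[
  \CA_i \simeq \bwt_j \CC_{ij}
  \quad\text{and}\quad
  \CB_j \simeq \bwt_i \CC_{ij}.
\]
For finitely many factors with atomic diagonals this is Hashimoto's theorem. We
deduce a complete classification of tensor products of prime algebras
(Corollary~\ref{cor:prime}), which applies for instance to finite and infinite
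tensor products of multiplicity free nest algebras. We also obtain a cancellation
law, and the existence of a prime factorization in finite width. Up to
multiplicity, the refinement theorem extends to finite products of connected
weak$^*$-closed algebras that contain masas, and so to all connected CSL algebras.

In Section~4 the isomorphisms are only assumed to preserve the ring operations.
We show that an infinite tensor product of finite dimensional prime algebras
still determines its factors, and we extend Arveson's theorem from Bernoulli
measures to all product measures of full support (Corollary~\ref{cor:arveson}).
We do not know whether the refinement theorem holds for ring isomorphisms in
general. The connectedness hypothesis, on the other hand, cannot be removed
(Example~\ref{ex:disconnected}).

\section{Products of ordered measure spaces}

By an \emph{ordered measure space} we mean a cube $X = \{0,1\}^S$, with $S$
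countable, equipped with the coordinatewise order and a Borel probability measure
$\mu$. A countable product of such spaces, with the product measure, is again an
ordered measure space. Let $\CL(X)$ be the lattice of projections in
$L^\infty(X)$ given by increasing Borel sets. We call $X$ \emph{connected} if $0$
and $I$ are the only projections $P$ such that both $P$ and $I-P$ lie in
$\CL(X)$. Every factor of a connected product is connected.

An \emph{isomorphism} from $(X,\mu)$ to $(Y,\nu)$ is a Borel map $y : X \to Y$
such that $y_*\mu$ is equivalent to $\nu$ and, for some conull Borel set
$X^0 \subseteq X$,
\[
  x \leq x' \iff y(x) \leq y(x'), \qquad x, x' \in X^0 .
\]
Such a map is injective on $X^0$, and its inverse is again an isomorphism.

For finite Borel measures $\alpha$ and $\beta$ on $X$, write
$\alpha \preceq \beta$ if they have the same mass and $\alpha(U) \leq \beta(U)$
for every increasing clopen set $U$. By Strassen's theorem \cite{Str65}, this
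holds if and only if there is a measure on $\{(u,v) : u \leq v\}$ with marginals
$\alpha$ and $\beta$. We call such a measure a \emph{coupling}. A \emph{move} in
$X$ is a pair $\kappa = (\alpha,\beta)$ with $\alpha \preceq \beta$ and
$\alpha, \beta \ll \mu$. For a bounded Borel function $f$ we put
\[
  \kappa(f) := \int f \, d\beta - \int f \, d\alpha .
\]
Let $\FK(X)$ be the set of moves with $\alpha, \beta \leq \mu$. In the weak$^*$
topology on densities it is compact and metrizable, and $\kappa \mapsto \kappa(f)$
is continuous.

A coupling of a move is carried by $X^0 \times X^0$ for every conull Borel set
$X^0$. Hence isomorphisms take moves to moves, and $\kappa(f) \geq 0$ whenever
$f$ is increasing on a conull set. On each cube $W$ fix a function
$h_W(w) = \sum_s c_s w_s$ with summable coefficients $c_s > 0$. It is strictly
increasing. So if $g : X \to W$ is Borel and increasing on a conull set, the
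following conditions on a move $\kappa = (\alpha,\beta)$ are equivalent:
\[
  \kappa(h_W \circ g) = 0; \qquad
  g(u) = g(v) \text{ a.e.\ for every coupling}; \qquad
  g_*\alpha = g_*\beta .
\]
When they hold we say that $\kappa$ \emph{fixes} $g$.

\begin{lem}\label{lem:moves}
Let $\kappa = (\alpha,\beta)$ be a move in $X$, and let $g$ be as above.
\begin{itemize}
\item[(i)] If $\kappa$ is a countable sum of moves, or is split into two moves
$(\alpha,\gamma)$ and $(\gamma,\beta)$, then $\kappa$ fixes $g$ if and only if
each of these moves does.
\item[(ii)] $\kappa$ is a countable sum of positive multiples of members of
$\FK(X)$.
\item[(iii)] Suppose that $X = X_1 \times X_2$ and that $\kappa$ fixes the
coordinate $x_2$. For $b \in X_2$, let $\alpha_b$ be the measure on $X_1$ with
density $\frac{d\alpha}{d\mu}(\cdot,b)$, and define $\beta_b$ likewise. Then
$(\alpha_b,\beta_b)$ is a move in $X_1$ for almost every $b$. If $\kappa$ fixes
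$g$, then $(\alpha_b,\beta_b)$ fixes $g(\cdot,b)$ for almost every $b$.
\end{itemize}
\end{lem}

\begin{proof}
(i). The number $\kappa(h_W \circ g)$ is the sum of the corresponding numbers for
the other moves, and these are non-negative.

(ii). Cut a coupling into countably many pieces, on each of which
$\frac{d\alpha}{d\mu}(u)$ and $\frac{d\beta}{d\mu}(v)$ are bounded by some $n$.
The marginals of such a piece are at most $n\mu$.

(iii). Every coupling satisfies $u_2 = v_2$ almost everywhere. Thus
$\alpha(U \times E) \leq \beta(U \times E)$ for all increasing clopen sets
$U \subseteq X_1$ and all Borel sets $E \subseteq X_2$, with equality if
$U = X_1$. There are only countably many $U$, so $\alpha_b \preceq \beta_b$ for
almost every $b$. Finally, $\kappa(h_W \circ g)$ is the integral over $b$ of the
corresponding numbers for $(\alpha_b,\beta_b)$ and $g(\cdot,b)$, which are almost
everywhere non-negative.
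\end{proof}

\begin{lem}\label{lem:test}
Let $f$ be a bounded real Borel function on $X$. If $\kappa(f) \geq 0$ for all
$\kappa \in \FK(X)$, then $f$ agrees almost everywhere with an increasing Borel
function. If $X$ is connected and $\kappa(f) = 0$ for all $\kappa \in \FK(X)$,
then $f$ is almost everywhere constant.
\end{lem}

\begin{proof}
Let $C$ be the closure in real $L^2(X)$ of the convex cone of bounded increasing
Borel functions. If $f \notin C$, there is $g \in L^2(X)$ with
$\int fg\,d\mu < 0$ and $\int f'g\,d\mu \geq 0$ for all $f' \in C$. As $C$
contains all constants, $\int g\,d\mu = 0$. Then $\kappa = (g^-\mu, g^+\mu)$ is a
move with $\kappa(f) < 0$, contrary to Lemma~\ref{lem:moves}(ii). So $f$ is an
almost everywhere limit of increasing functions, and their truncated limit
superior is an increasing representative of $f$. For the second statement, apply
the first to $f$ and $-f$. Each set $\{f > t\}$ and its complement then define
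members of $\CL(X)$.
\end{proof}

We come to the entropy inequality. Let $H$ denote Shannon entropy, and let
$D(\alpha \| \nu) = \sum_w \alpha(w)\log(\alpha(w)/\nu(w))$ denote relative
entropy. We use that $H$ is submodular, and that $D$ is non-negative and does not
increase on passing to a coarser partition \cite[Chapter 2]{CT06}. The gluing of
two marginals in the next proof is the copy construction of Zhang and Yeung
\cite{ZY98}.

\begin{lem}\label{lem:entropy}
Let $W_1$ and $W_2$ be finite partially ordered sets, and let
$\nu = \nu_1 \times \nu_2$ be a product probability measure on $W_1 \times W_2$.
Suppose that the probability measures $\alpha,\beta \ll \nu$ have a coupling. Then
they have a coupling $(u,v)$ for which the laws $\gamma$ of $(u_1,v_2)$ and
$\gamma'$ of $(v_1,u_2)$ satisfy
\[
  D(\gamma\|\nu) + D(\gamma'\|\nu) \leq D(\alpha\|\nu) + D(\beta\|\nu).
\]
\end{lem}

\begin{proof}
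Choose a coupling $p$ whose entropy $H_0 = H(u_1,u_2,v_1,v_2)$ is maximal. Using
the same letter for the marginals of $p$, put
\[
  \tilde p(u_1,u_2,v_1,v_2)
  = \frac{p(u_1,u_2,v_1)\,p(u_2,v_1,v_2)}{p(u_2,v_1)},
\]
with $0/0 = 0$. The triples $(u_1,u_2,v_1)$ and $(u_2,v_1,v_2)$ have the same laws
under $\tilde p$ as under $p$. The first triple determines the law of $u$ and the
relation $u_1 \leq v_1$. The second determines the law of $v$ and the relation
$u_2 \leq v_2$. Hence $\tilde p$ is a coupling, and its entropy is at most $H_0$.
This gives the first of the two inequalities
\begin{align*}
  H(u_1,u_2,v_1) + H(u_2,v_1,v_2) - H(v_1,u_2) &\leq H_0, \\
  H(u_1,u_2,v_2) + H(u_1,v_1,v_2) - H(u_1,v_2) &\leq H_0,
\end{align*}
and the second follows by exchanging the indices $1$ and $2$. By submodularity,
\begin{align*}
  H_0 &\leq H(u_1,u_2,v_1) + H(u_1,u_2,v_2) - H(u_1,u_2), \\
  H_0 &\leq H(u_2,v_1,v_2) + H(u_1,v_1,v_2) - H(v_1,v_2).
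\end{align*}
When the four inequalities are added, the entropies of the triples cancel, and we
are left with
\[
  H(u_1,u_2) + H(v_1,v_2) \leq H(u_1,v_2) + H(v_1,u_2).
\]
The relative entropy of the law of a random point $(w_1,w_2)$ with respect to
$\nu$ is $-H(w_1,w_2) - \mathbb{E}\log\nu_1(w_1) - \mathbb{E}\log\nu_2(w_2)$. The
four expectations that occur for $\gamma$ and $\gamma'$ are the four that occur
for $\alpha$ and $\beta$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:corner}
Every move $(\alpha,\beta)$ in $X_1 \times X_2$ splits into a move
$(\alpha,\gamma)$ that fixes $x_1$ and a move $(\gamma,\beta)$ that fixes $x_2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:moves}(ii) we may assume that $\alpha$ and $\beta$ are
probability measures bounded by $c\mu$, for some constant $c$. Project onto the
first $n$ coordinates of each of the cubes $X_1$ and $X_2$, and apply
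Lemma~\ref{lem:entropy}. We obtain a law $\gamma_n$ on the finite quotient whose
relative entropy with respect to the image of $\mu$ is at most $2\log c$. If a
clopen set $E$ depends only on these coordinates, the partition $\{E,E^c\}$ gives
\begin{equation}\label{eq:ui}
  \gamma_n(E)\,\log\frac{1}{\mu(E)} \leq 2\log c + \log 2 .
\end{equation}
Lift each $\gamma_n$ to $X_1 \times X_2$ and let $\gamma$ be a weak$^*$ cluster
point. Testing on clopen sets shows that $\alpha \preceq \gamma \preceq \beta$,
that $\gamma$ has the $X_1$-marginal of $\alpha$, and that it has the
$X_2$-marginal of $\beta$. An open set is an increasing union of clopen sets, so
\eqref{eq:ui} shows that every open set of $\mu$-measure at most $\varepsilon < 1$
has $\gamma$-measure at most $\log(2c^2)/\log(1/\varepsilon)$. By outer
regularity, $\gamma \ll \mu$.
\end{proof}

\begin{rem}
A given coupling need not work. In $[0,1]^2$ with Lebesgue measure, let
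$u = (s,t)$ be uniform on $[0,\frac12]^2$ and let $v = (1-t,1-s)$. Then $u \leq v$
and both laws are absolutely continuous, but $(u_1,v_2)$ and $(v_1,u_2)$ lie on
the antidiagonal.
\end{rem}

In the next three statements, $X = X_1 \times X_2$ and $Y = Y_1 \times Y_2$ are
connected, and $y = (y_1,y_2) : X \to Y$ is an isomorphism. We use $y$ to identify
the moves in $X$ with those in $Y$. Let $X^0$ be as in the definition of an
isomorphism, and let $G$ be the conull Borel set of all $a \in X_2$ such that
$(x_1,a) \in X^0$ for $\mu_1$-almost every $x_1$. For $a \in G$, the maps
\[
  y_j^a := y_j(\cdot,a) : X_1 \longrightarrow Y_j, \qquad j = 1,2,
\]
are increasing on a conull set. The first lemma is the analogue of Hashimoto's
comparison of opposite sides of a rectangle.

\begin{lem}\label{lem:square}
Let $a,b \in G$ be comparable. If a move $(\alpha,\beta)$ in $X_1$ fixes both
$y_1^a$ and $y_2^b$, then $\alpha = \beta$.
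\end{lem}

\begin{proof}
Let $c$ be the smaller and $d$ the larger of $a$ and $b$, and take a coupling of
$\alpha$ and $\beta$. For almost every $(u,v)$, all points of
$\{u,v\} \times \{a,b\}$ lie in $X^0$, and
\begin{align*}
  y_1(v,c) &\leq y_1(v,a) = y_1(u,a) \leq y_1(u,d), \\
  y_2(v,c) &\leq y_2(v,b) = y_2(u,b) \leq y_2(u,d).
\end{align*}
Hence $(v,c) \leq (u,d)$. Thus $v \leq u$, and so $u = v$.
\end{proof}

\begin{lem}\label{lem:constant}
The set $F_a := \{\kappa \in \FK(X_1) : \kappa \text{ fixes } y_1^a\}$ is the same
for all $a$ in a conull subset of $G$.
\end{lem}

\begin{proof}
The function $s(\kappa,a) = \kappa(h_{Y_1} \circ y_1^a)$ on $\FK(X_1) \times G$ is
non-negative, continuous in $\kappa$ and Borel in $a$. It is therefore jointly
Borel, and $F_a = \{\kappa : s(\kappa,a) = 0\}$ is closed.

\vspace{.1in}
\noindent\textbf{Claim:} There is a conull Borel set $G_1 \subseteq G$ such that
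$F_a = F_b$ whenever $a,b \in G_1$ are comparable.
\vspace{.1in}

\noindent Let $B$ be the set of $b \in G$ for which there exist $a \in G$
comparable with $b$ and $\kappa \in F_a \setminus F_b$. It is the projection of a
Borel set, so it is analytic and hence measurable. It suffices to show that $B$ is
null. Suppose not. By the Jankov--von Neumann theorem
\cite[Theorem 18.1]{Kec95}, there are a Borel set $B_0 \subseteq B$ of positive
measure and Borel maps $b \mapsto a(b) \in G$ and
$b \mapsto \kappa_b = (\alpha_b,\beta_b)$ on $B_0$, such that $a(b)$ is comparable
with $b$ and $\kappa_b \in F_{a(b)} \setminus F_b$. The measures
\[
  \alpha = \int_{B_0} \alpha_b \times \delta_b \, d\mu_2(b), \qquad
  \beta = \int_{B_0} \beta_b \times \delta_b \, d\mu_2(b)
\]
form a move in $X$ that fixes $x_2$.

Apply Proposition~\ref{prop:corner} to the \emph{other} decomposition,
$Y_1 \times Y_2$. We get a move $(\alpha,\gamma)$ that fixes $y_1$ and a move
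$(\gamma,\beta)$ that fixes $y_2$. By Lemma~\ref{lem:moves}(i), both of them fix
$x_2$. By Lemma~\ref{lem:moves}(iii), for almost every $b \in B_0$ the move
$\kappa_b$ splits into a move $(\alpha_b,\gamma_b)$ that fixes $y_1^b$ and a move
$(\gamma_b,\beta_b)$ that fixes $y_2^b$. Since $\kappa_b$ fixes $y_1^{a(b)}$, so
does $(\gamma_b,\beta_b)$. Lemma~\ref{lem:square} now gives $\gamma_b = \beta_b$.
Hence $\kappa_b \in F_b$, a contradiction, and the claim follows.

\vspace{.1in}

Fix a countable base for $\FK(X_1)$, and let $C$ be the closure of one of its
members. The set
\[
  E_C := \{a \in G_1 : F_a \cap C \neq \emptyset\}
       = \{a \in G_1 : \inf_{\kappa \in C} s(\kappa,a) = 0\}
\]
is Borel, because the infimum may be taken over a countable dense subset of $C$.
By the claim, every move in $X_2$ annihilates the indicator function of $E_C$.
Since $X_2$ is connected, Lemma~\ref{lem:test} shows that $E_C$ is null or conull.
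A closed subset of $\FK(X_1)$ is determined by which of the countably many sets
$C$ it meets. This proves the lemma.
\end{proof}

\begin{thm}\label{thm:slice}
For almost every $a \in X_2$ and every bounded Borel function $f$ on $Y_1$, the
function
\[
  g(x_1,x_2) := f(y_1(x_1,a))
\]
agrees almost everywhere on $X$ with a function of $y_1$.
\end{thm}

\begin{proof}
Let $a$ belong to the conull set of Lemma~\ref{lem:constant}. We may assume that
$f$ is real. We first show that $\kappa(g) = 0$ for every move
$\kappa = (\alpha,\beta)$ in $X$ that fixes $y_1$.

By Proposition~\ref{prop:corner}, with the factors of $X$ interchanged, $\kappa$
splits into a move $(\alpha,\gamma)$ that fixes $x_2$ and a move $(\gamma,\beta)$
that fixes $x_1$. As $g$ depends only on $x_1$, we have
$\int g\,d\gamma = \int g\,d\beta$. The move $(\alpha,\gamma)$ also fixes $y_1$,
so $(\alpha_b,\gamma_b)$ fixes $y_1^b$ for almost every $b$. By
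Lemma~\ref{lem:moves}(i) and (ii), it is then a countable sum of multiples of
members of $F_b$. Since $F_b = F_a$ for almost every $b$, it fixes $y_1^a$.
Therefore $f \circ y_1^a$ has the same integral against $\alpha_b$ and
$\gamma_b$. Integrating over $b$ gives $\int g\,d\alpha = \int g\,d\gamma$, and so
$\kappa(g) = 0$.

Now regard $g$ as a function on $Y_1 \times Y_2$. If
$\kappa = (\alpha,\beta) \in \FK(Y_2)$ and $E \subseteq Y_1$ is Borel, then
$(\nu_1|_E \times \alpha, \nu_1|_E \times \beta)$ is a move that fixes $y_1$. Hence
\[
  \int_E \kappa(g(t,\cdot))\,d\nu_1(t) = 0 .
\]
Letting $\kappa$ run through a countable dense set, we find that for almost every
$t$ we have $\kappa(g(t,\cdot)) = 0$ for all $\kappa \in \FK(Y_2)$. Since $Y_2$ is
connected, $g(t,\cdot)$ is almost everywhere constant by Lemma~\ref{lem:test}.
\end{proof}

For a product $X = \prod_i X_i$, we write $X^i$ for the product of all the factors
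other than $X_i$.

\begin{cor}\label{cor:refine}
Let $X = \prod_i X_i$ and $Y = \prod_j Y_j$ be isomorphic connected ordered measure
spaces. Use the isomorphism to regard $\CD_i = L^\infty(X_i)$ and
$\CE_j = L^\infty(Y_j)$ as subalgebras of $L^\infty(X)$, and put
$\CZ_{ij} = \CD_i \cap \CE_j$. Then, as von Neumann algebras,
\[
  \CD_i = \bigvee_j \CZ_{ij} \quad\text{and}\quad \CE_j = \bigvee_i \CZ_{ij}.
\]
\end{cor}

\begin{proof}
Fix $i$. Apply Theorem~\ref{thm:slice} to $X_i \times X^i$ and $Y_j \times Y^j$. It
shows that if $f \in \CE_j$, then $f(\cdot,a) \in \CZ_{ij}$ for almost every
$a \in X^i$. So if $f$ is a finite product of elements of the various $\CE_j$, then
$f(\cdot,a) \in \bigvee_j \CZ_{ij}$ for almost every $a$, and the integral of
$f(\cdot,a)$ over $X^i$ belongs to the same algebra. These products span a
weak$^*$-dense subspace of $L^\infty(X)$, and integration over $X^i$ is a normal
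conditional expectation onto $\CD_i$. This gives the first equality, and the
second is symmetric.
\end{proof}

\section{Isometric isomorphisms of tensor products}

We write $\Lat\CA$ for the lattice of invariant projections of an algebra $\CA$,
and $\Alg\CL$ for the algebra of all operators that leave every member of $\CL$
invariant. A commutative subspace lattice (CSL) is a strongly closed lattice of
commuting projections that contains $0$ and $I$. We need two theorems of Arveson
\cite{Arv74}; see also \cite[Chapter 22]{Dav88}. First, every CSL satisfies
$\Lat\Alg\CL = \CL$. Second, if a weak$^*$-closed algebra $\CA$ contains a masa,
then $\Lat\CA$ is a CSL and
\[
  \diag\CA = (\Lat\CA)' .
\]
In particular, the lattice of a triangular algebra generates its diagonal.

We also recall Arveson's spectral representation. Given a CSL $\CL$, choose a
sequence that generates it as a strongly closed lattice, and a faithful normal
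state on $\CL''$. The joint distribution of the sequence makes
$X = \{0,1\}^{\Nb}$ an ordered measure space, and identifies $\CL''$ with
$L^\infty(X)$. It identifies $\CL$ with $\CL(X)$. Indeed, $\CL(X)$ is strongly
closed, an increasing Borel set is approximated from inside by increasing compact
sets, and these are intersections of lattice polynomials in the coordinate sets.
We call $X$ a \emph{model} of $\CL$. Any two models are isomorphic: the
identification of their $L^\infty$-algebras comes from a Borel bijection $y$
between conull sets, and every coordinate of $y$ and of $y^{-1}$ is almost
everywhere equal to an increasing function.

Thus a triangular algebra $\CA$, with a unit vector that is cyclic for its
diagonal, can be placed on $L^2(X)$ in such a way that $\diag\CA = L^\infty(X)$,
$\Lat\CA = \CL(X)$, and the vector is the function $1$. The algebra is connected
exactly when $X$ is. The cyclic vectors of a masa are dense, and
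$\bigotimes_i(\CH_i,\xi_i)$ is unchanged if the $\xi_i$ are replaced by unit
vectors $\xi_i'$ with $\sum_i \|\xi_i - \xi_i'\| < \infty$. So we may always assume
that reference vectors are cyclic.

For reflexive algebras and finitely many factors, the next result is the lattice
formula of \cite{GHL84}; for infinite products of lattices, compare \cite{Wag88}.

\begin{prop}\label{prop:model}
Let $\CA_i$ be triangular algebras placed on $L^2(X_i)$ as above, and let
$X = \prod_i X_i$. Then $\CA = \bwt_i(\CA_i,1)$ is a triangular algebra on $L^2(X)$
with $\Lat\CA = \CL(X)$. It is connected if and only if every $\CA_i$ is.
\end{prop}

\begin{proof}
The algebra $\CA$ contains $L^\infty(X)$, and $\Lat\CA$ contains all coordinate
sets. Hence $\CL(X) \subseteq \Lat\CA \subseteq L^\infty(X)$, and
$\diag\CA = L^\infty(X)$.

Let $P \in \Lat\CA$. By testing on a countable weak$^*$-dense subset of the unit
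ball of $\CA_i$, we see that $P(\cdot,b) \in \CL(X_i)$ for almost every
$b \in X^i$. By Lemma~\ref{lem:moves}(iii), $\kappa(P) \geq 0$ for every move
$\kappa$ in $X$ that fixes the $X^i$-coordinate. Enumerate the factors, and let
$P_n$ be the conditional expectation of $P$ onto the first $n$ of them. By
repeated use of Proposition~\ref{prop:corner} and Lemma~\ref{lem:moves}(i), any
move $\kappa$ in $X_1 \times \dots \times X_n$ splits into $n$ successive moves, the
$k$th of which fixes all coordinates except $x_k$. Multiplying these by the product
of the remaining measures, we get $\kappa(P_n) \geq 0$. By Lemma~\ref{lem:test},
$P_n$ has an increasing representative. Since $P_n \to P$ almost everywhere,
$P \in \CL(X)$.

Finally, $\CA$ generates $B(L^2(X))$ as a von Neumann algebra if and only if each
$\CA_i$ generates $B(L^2(X_i))$.
\end{proof}

For CSL algebras, the following lemma is contained in
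\cite[Corollary 2.10]{KMWY26}. As there, we begin by implementing the isomorphism
spatially on a masa. Without reflexivity the lattice no longer determines the
algebra, and one more step is needed.

\begin{lem}\label{lem:spatial}
Let $\varphi : \CA \to \CB$ be an isometric isomorphism between triangular
algebras. Then there is a unitary $U$ such that $U\CA U^* = \CB$ and
$UDU^* = \varphi(D)$ for all $D \in \diag\CA$.
\end{lem}

\begin{proof}
A contractive homomorphism from a C$^*$-algebra into $B(\CH)$ preserves adjoints,
so $\varphi$ restricts to a $*$-isomorphism between the diagonals. A
$*$-isomorphism between masas is spatial \cite[Section 9.3]{KR97}. We may therefore
assume that both algebras act on $L^2(X)$ with diagonal $L^\infty(X)$, and that
$\varphi$ is the identity on $L^\infty(X)$. By symmetry, it suffices to show that
$\varphi(\CA) \subseteq \CA$.

Let $\omega(T) = \sum_k \langle T\xi_k,\eta_k\rangle$ be a normal functional that
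annihilates $\CA$, where $(\xi_k)$ and $(\eta_k)$ are square summable. By Egorov's
theorem, there is a sequence of projections $P \in L^\infty(X)$ increasing to $I$,
for each of which the series $\sum_k |P\xi_k|^2$ and $\sum_k |P\eta_k|^2$ converge
in $L^\infty(X)$. Fix such a $P$, and regard $A_k = P\xi_k$ and
$B_k = P\overline{\eta_k}$ as multiplication operators. The series
$\Psi(T) = \sum_k B_kTA_k$ converges in norm for every operator $T$, and
\[
  \langle \Psi(T)f,g\rangle = \omega(\overline{g}PTPf),
  \qquad f,g \in L^\infty(X).
\]
Hence $\Psi$ vanishes on $\CA$. Since $\varphi$ is a bounded bimodule map,
$\Psi(\varphi(T)) = \varphi(\Psi(T)) = 0$ for $T \in \CA$. Thus
$\omega(P\varphi(T)P) = 0$, and letting $P$ increase to $I$ gives
$\omega(\varphi(T)) = 0$. As $\CA$ is weak$^*$-closed, $\varphi(T) \in \CA$.
\end{proof}

Before stating the main theorem, we describe a Hilbert space that does not depend
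on a choice of measure. Let $\CZ$ be a von Neumann subalgebra of $L^\infty(X)$. We
identify the spaces $L^2(\CZ,\lambda)$, for all faithful normal states $\lambda$ on
$\CZ$, by means of the unitaries $f \mapsto f\,(d\lambda/d\lambda')^{1/2}$. We call
the result $\CH(\CZ)$, and we write $\sqrt{\lambda}$ for the vector
$1 \in L^2(\CZ,\lambda)$. Suppose that $\CZ_1,\dots,\CZ_n$ generate $\CZ$ and are
independent for some faithful normal state. Then
\[
  \CH(\CZ) = \CH(\CZ_1) \otimes \dots \otimes \CH(\CZ_n), \qquad
  \sqrt{\lambda_1 \times \dots \times \lambda_n}
  = \sqrt{\lambda_1} \otimes \dots \otimes \sqrt{\lambda_n},
\]
for all faithful normal states $\lambda_k$ on $\CZ_k$. This identification involves
no choices, so it is compatible with every regrouping of the factors.

\begin{thm}\label{thm:main}
Let $\CA_i$ and $\CB_j$ be connected triangular algebras, and let
\[
  \varphi : \bwt_i \CA_i \longrightarrow \bwt_j \CB_j
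\]
be an isometric isomorphism. Then there are connected triangular algebras
$\CC_{ij}$ such that, for suitable reference vectors,
\[
  \CA_i \simeq \bwt_j \CC_{ij}
  \quad\text{and}\quad
  \CB_j \simeq \bwt_i \CC_{ij}
\]
for all $i$ and $j$. Under these equivalences $\diag\CC_{ij}$ corresponds to
$\diag\CA_i \cap \varphi^{-1}(\diag\CB_j)$ and to its image under $\varphi$,
respectively.
\end{thm}

\begin{proof}
Place the two tensor products $\CA$ and $\CB$ on $L^2(X,\mu)$ and $L^2(Y,\nu)$ as in
Proposition~\ref{prop:model}, where $X = \prod_i X_i$ and $Y = \prod_j Y_j$. The
unitary $U$ of Lemma~\ref{lem:spatial} carries $\CL(X)$ onto $\CL(Y)$, so $\varphi$
is given on the diagonal by an isomorphism of ordered measure spaces. We use it to
identify $L^\infty(X)$ and $L^\infty(Y)$ with a single algebra $\CD$, and we adopt
the notation of Corollary~\ref{cor:refine}. Both $\CA$ and $\CB$ now act on
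$\CH(\CD)$. The unitary $U$ commutes with the masa $\CD$, so it belongs to $\CD$.
Hence $\CA = \CB$. Here $\CA_i$ acts on $\CH(\CD_i)$, and $\CB_j$ acts on
$\CH(\CE_j)$.

Fix $i$, and put
\[
  \CD^i = \bigvee_{k \neq i} \CD_k, \qquad
  \CZ^i_j = \bigvee_{k \neq i} \CZ_{kj} \subseteq \CD^i \cap \CE_j .
\]
By Corollary~\ref{cor:refine}, we have $\CE_j = \CZ_{ij} \vee \CZ^i_j$,
$\CD_i = \bigvee_j \CZ_{ij}$ and $\CD^i = \bigvee_j \CZ^i_j$. The algebras $\CE_j$
are independent for $\nu$. Consequently all the algebras $\CZ_{ij}$ and $\CZ^i_j$,
as $j$ varies, are jointly independent for the faithful normal state
$\nu|_{\CD_i} \times \nu|_{\CD^i}$ on $\CD = \CD_i \wt \CD^i$. In particular,
\[
  \CH(\CE_j) = \CH(\CZ_{ij}) \otimes \CH(\CZ^i_j), \qquad
  \CH(\CD_i) = \bigotimes_j \Big(\CH(\CZ_{ij}), \sqrt{\nu|_{\CZ_{ij}}}\Big).
\]
Define $\CC_{ij} \subseteq B(\CH(\CZ_{ij}))$ to be the weak$^*$-closed span of the
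slices $(\id \otimes \omega)(B)$, where $B \in \CB_j$ and $\omega$ is a normal
functional on $B(\CH(\CZ^i_j))$. It contains $\CZ_{ij}$.

\vspace{.1in}
\noindent\textbf{Claim:} $\CA_i$ is the weak$^*$-closed span of the operators
$\big(\bigotimes_{j \in F} C_j\big) \otimes I$, where $F$ is finite and
$C_j \in \CC_{ij}$.
\vspace{.1in}

\noindent With respect to $\CH(\CD) = \CH(\CD_i) \otimes \CH(\CD^i)$, the slices of
$\CA$ onto the first factor make up exactly $\CA_i$. On the other hand,
$\CA = \CB$ is the weak$^*$-closed span of the operators
$T = \big(\bigotimes_{j \in F} B_j\big) \otimes I$ with $B_j \in \CB_j$. Given $F$,
write
\[
  \CH(\CD^i) = \Big(\bigotimes_{j \in F} \CH(\CZ^i_j)\Big)
  \otimes \CH\Big(\bigvee_{j \notin F} \CZ^i_j\Big).
\]
The product functionals
$\omega = \big(\bigotimes_{j \in F} \omega_j\big) \otimes \omega'$ span a norm dense
subspace of the predual of $B(\CH(\CD^i))$. By compatibility with regrouping,
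\[
  (\id \otimes \omega)(T)
  = \omega'(I)\Big(\bigotimes_{j \in F} (\id \otimes \omega_j)(B_j)\Big) \otimes I .
\]
Slice maps are weak$^*$-continuous, so the claim follows.

\vspace{.1in}

By the claim, every slice of $\CA_i$ onto the factor $\CH(\CZ_{ij})$ lies in
$\CC_{ij}$, and
\begin{equation}\label{eq:cij}
  \CC_{ij} = \{C : C \otimes I \in \CA_i\}.
\end{equation}
Thus $\CC_{ij}$ is a weak$^*$-closed algebra. Its diagonal is commutative and
contains the masa $\CZ_{ij}$, so $\CC_{ij}$ is triangular with diagonal $\CZ_{ij}$.
The claim now reads $\CA_i = \bwt_j \CC_{ij}$, and $\CC_{ij}$ is connected because
$\CA_i$ is.

Exchanging the roles of the two decompositions, we obtain
$\CB_j = \bwt_i \CC'_{ij}$, where $\CC'_{ij}$ is the weak$^*$-closed span of the
slices of $\CA_i$ onto $\CH(\CZ_{ij})$. These slices lie in $\CC_{ij}$, and by
\eqref{eq:cij} they exhaust it. Hence $\CC'_{ij} = \CC_{ij}$.
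\end{proof}

\begin{cor}\label{cor:prime}
Let $\CA_i$ and $\CB_j$ be prime triangular algebras, with reference vectors $\xi_i$
and $\eta_j$. The following are equivalent:
\begin{itemize}
\item[(i)] $\bwt_i(\CA_i,\xi_i)$ and $\bwt_j(\CB_j,\eta_j)$ are isometrically
isomorphic;
\item[(ii)] $\bwt_i(\CA_i,\xi_i)$ and $\bwt_j(\CB_j,\eta_j)$ are unitarily
equivalent;
\item[(iii)] there are a bijection $\sigma$ between the index sets and unitaries
$U_i$ such that $U_i\CA_iU_i^* = \CB_{\sigma(i)}$ and
\[
  \sum_i \big(1 - |\langle U_i\xi_i,\eta_{\sigma(i)}\rangle|\big) < \infty .
\]
\end{itemize}
\end{cor}

\begin{proof}
Condition (iii) is unaffected by summable perturbations of the vectors, so we may
assume that they are cyclic. Suppose that (i) holds, and keep the notation of the
last proof. By primeness, each row and each column of $(\CC_{ij})$ contains exactly
one entry different from $\Cb$. This defines a bijection $\sigma$ with
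$\CD_i = \CE_{\sigma(i)}$ and $\CA_i = \CB_{\sigma(i)}$ on $\CH(\CD_i)$. The
reference vectors have become $\sqrt{\mu_i}$ and $\sqrt{\nu_{\sigma(i)}}$. The
product measures $\mu$ and $\nu$ are equivalent, so Kakutani's theorem \cite{Kak48}
gives $\prod_i \langle\sqrt{\mu_i},\sqrt{\nu_{\sigma(i)}}\rangle > 0$. This is (iii).

If (iii) holds, multiply each $U_i$ by a scalar to make the inner product
non-negative. Then $\bigotimes_i U_i$ is a unitary between the two tensor product
spaces \cite{vN39}, and (ii) follows. Clearly (ii) implies (i).
\end{proof}

\begin{example}
A triangular algebra $\CA \neq \Cb$ whose lattice is a nest is prime. It is connected
because a non-trivial projection is not comparable with its complement. If
$\CA = \CA_1 \wt \CA_2$ with both factors different from $\Cb$, choose non-trivial
projections $P_k \in \Lat\CA_k$. Then $P_1 \otimes I$ and $I \otimes P_2$ are
incomparable members of $\Lat\CA$, which is impossible.
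\end{example}

We say that $\CA$ has \emph{finite width} if $\Lat\CA$ is generated by finitely many
nests. The first part of the next proof is the standard example of Dushnik and
Miller \cite{DM41}.

\begin{cor}\label{cor:cancel}
Let $\CA$ and $\CB$ be connected triangular algebras.
\begin{itemize}
\item[(i)] If $\CA \neq \Cb$ has finite width, then it is a tensor product of finitely
many prime algebras, which are unique up to order and unitary equivalence.
\item[(ii)] If $\CC$ is a tensor product of finitely many prime algebras, and
$\CA \wt \CC$ is isometrically isomorphic to $\CB \wt \CC$, then $\CA \simeq \CB$.
\end{itemize}
\end{cor}

\begin{proof}
(i). Suppose that $\Lat\CA$ is generated by $k$ nests, and that $\CA$ is a tensor
product of $n$ triangular algebras different from $\Cb$. We show that $n \leq k$. A
decomposition with $n$ maximal then has prime factors, and uniqueness follows from
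Corollary~\ref{cor:prime}.

Let $X = X_1 \times \dots \times X_n$ be the product model. Choose a dense sequence
$(P_{l,m})_m$ in the $l$th nest, and put $t_l = \sum_m 2^{-m}P_{l,m}$. These sequences
together give another model. So, on a conull subset of $X$, we have $x \leq x'$ if and
only if $t_l(x) \leq t_l(x')$ for all $l$. By Lemma~\ref{lem:test}, each $X_r$ carries
a move with $\alpha \neq \beta$. Restricting a coupling to the complement of the
diagonal, we obtain random points $u_r < v_r$ of $X_r$ with absolutely continuous
laws. Take these $n$ pairs to be independent. Let $a_r \in X$ have coordinate $v_r$ in
place $r$ and $u_s$ in each place $s \neq r$. Let $b_r$ have coordinate $u_r$ in place
$r$ and $v_s$ in each place $s \neq r$. Almost surely all these points lie in the
conull set, and $a_r \leq b_s$ exactly when $r \neq s$. For each $r$, choose $l$ with
$t_l(a_r) > t_l(b_r)$. If the same $l$ served for $r \neq s$, we would have
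\[
  t_l(a_r) > t_l(b_r) \geq t_l(a_s) > t_l(b_s) \geq t_l(a_r).
\]
Hence $n \leq k$.

(ii). By induction we may assume that $\CC$ is prime. Theorem~\ref{thm:main} gives
\[
  \CA \simeq \CC_{11} \wt \CC_{12}, \qquad
  \CB \simeq \CC_{11} \wt \CC_{21}, \qquad
  \CC_{21} \wt \CC_{22} \simeq \CC \simeq \CC_{12} \wt \CC_{22}.
\]
If $\CC_{22} \neq \Cb$, then $\CC_{12} = \CC_{21} = \Cb$. Otherwise
$\CC_{12} \simeq \CC \simeq \CC_{21}$. In both cases $\CA \simeq \CB$.
\end{proof}

Now let $\CA$ be any weak$^*$-closed algebra that contains a masa, for instance a CSL
algebra. Its diagonal $(\Lat\CA)'$ is a von Neumann algebra of type I with centre
$(\Lat\CA)''$. It contains an abelian projection $E$ with central support $I$, and any
two such projections are equivalent \cite[Section 6.4]{KR97}. The algebra
$\CA^\flat := E\CA E$, acting on the range of $E$, has diagonal $(\Lat\CA)''E$. It is
therefore triangular, and up to unitary equivalence it does not depend on $E$. Note
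that $B(\CH)^\flat = \Cb$, so the next result also covers stable isomorphisms.

\begin{cor}\label{cor:mult}
Let $\CA_1,\dots,\CA_m$ and $\CB_1,\dots,\CB_n$ be connected weak$^*$-closed algebras,
each containing a masa. If $\bwt_i \CA_i$ and $\bwt_j \CB_j$ are isometrically
isomorphic, then there are connected triangular algebras $\CC_{ij}$ with
$\CA_i^\flat \simeq \bwt_j \CC_{ij}$ and $\CB_j^\flat \simeq \bwt_i \CC_{ij}$.
\end{cor}

\begin{proof}
Let $E_i$ and $F_j$ be the projections that define $\CA_i^\flat$ and $\CB_j^\flat$. A
reducing projection for $\CA_i^\flat$ has the form $ZE_i$, with $Z$ a central
projection of $\diag\CA_i$. For $T \in \CA_i$ and $V,W \in \diag\CA_i$ we then have
$E_iV(ZT - TZ)WE_i = 0$. Since $E_i$ has central support $I$, the projection $Z$
reduces $\CA_i$. So $\CA_i^\flat$ is connected, and likewise $\CB_j^\flat$.

The diagonal of $\bwt_i \CA_i$ commutes with each $\Lat\CA_i$, so it equals
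$\bwt_i \diag\CA_i$. In this algebra $E = \bigotimes_i E_i$ is abelian with central
support $I$, and the same holds for $F = \bigotimes_j F_j$ on the other side. An
isometric isomorphism $\varphi$ restricts to a $*$-isomorphism between the diagonals.
Hence the diagonal of $\bwt_j \CB_j$ contains $V$ with $V^*V = \varphi(E)$ and
$VV^* = F$. The map $T \mapsto V\varphi(T)V^*$ is an isometric isomorphism of
$\bwt_i \CA_i^\flat$ onto $\bwt_j \CB_j^\flat$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex:disconnected}
Connectedness is necessary, as the example of Nakayama and Hashimoto \cite{NH50} shows.
Let $\CT$ be the algebra of upper triangular $2 \times 2$ matrices, and write $\CT^k$
for its $k$th tensor power. Then
\[
  (\Cb \oplus \CT^3) \otimes (\Cb \oplus \CT \oplus \CT^2)
  \simeq (\Cb \oplus \CT) \otimes (\Cb \oplus \CT^2 \oplus \CT^4).
\]
The four factors act on spaces of dimensions $9$, $7$, $3$ and $21$. A common refinement
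would write the last factor as the tensor product of the second with an algebra acting
on $\Cb^3$. This is impossible, since the last factor has a connected summand acting on
a one dimensional space and has only three connected summands.
\end{example}

\section{Ring isomorphisms of infinite tensor products}

A ring isomorphism need not respect diagonals, but it still determines the lattice.

\begin{lem}\label{lem:ring}
If two triangular algebras are isomorphic as rings, then their lattices are order
isomorphic.
\end{lem}

\begin{proof}
Consider the idempotents $E \in \CA$ with $(I-E)\CA E = 0$. Their ranges are exactly
the invariant subspaces of $\CA$, because $\Lat\CA \subseteq \CA$. The range of $E$ is
contained in that of $F$ if and only if $FE = E$. This describes the ordered set
$\Lat\CA$ in terms of the ring operations.
\end{proof}

An order isomorphism between CSLs need not extend to the von Neumann algebras that they
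generate, so Section~2 does not apply to it directly. When the factors are finite
dimensional, we can change the representation of the lattice until it does. We use the
fact that a lattice of commuting projections is strongly closed if and only if it is
closed under all joins and meets. Indeed, the limit of a strongly convergent sequence is
the lattice limit superior of a subsequence.

A finite dimensional triangular algebra has a model with finite support. We identify the
model with this finite partially ordered set $X$, and the algebra is then $\Alg\CL(X)$.

\begin{thm}\label{thm:ring}
Let $\CA_i$ and $\CB_j$ be finite dimensional prime triangular algebras with models $X_i$
and $Y_j$, and let $X = \prod_i X_i$ and $Y = \prod_j Y_j$. For every order isomorphism
$\theta : \CL(X) \to \CL(Y)$ there is a bijection $\sigma$ between the index sets such
that $\theta(\CL(X_i)) = \CL(Y_{\sigma(i)})$ for all $i$. In particular, if
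$\bwt_i \CA_i$ and $\bwt_j \CB_j$ are isomorphic as rings, then
$\CA_i \simeq \CB_{\sigma(i)}$ for some bijection $\sigma$.
\end{thm}

\begin{proof}
Use $\theta$ to identify both lattices with $\CL = \CL(X)$. Write $\CL_i$, $\CL^i$,
$\CM_j$ and $\CM^j$ for the sublattices that correspond to $X_i$, $X^i$, $Y_j$ and $Y^j$.

\vspace{.1in}
\noindent\textbf{Claim:} For all $i$ and $j$, either $\CL_i = \CM_j$ or
$\CL_i \subseteq \CM^j$.
\vspace{.1in}

\noindent For $a \in X_i$, let $r_a : \CL \to \CL$ be the map that substitutes $a$ for
the coordinate $x_i$. Since $a$ is an atom, $r_a$ is the restriction of a normal unital
$*$-endomorphism of $L^\infty(X)$, and so it preserves all joins and meets. It is the
identity on $\CL^i$, and it sends $P \in \CL_i$ to $P(a)I$. The points of $Y_j$ give maps
of the same kind on $\CL(Y) = \CL$. Let $S$ be the countable monoid generated by both
families of maps, and define
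\[
  \Pi(P) := \bigoplus_{s \in S} s(P), \qquad P \in \CL .
\]
The map $\Pi$ is injective and preserves all joins and meets. Thus $\Pi(\CL)$ is a CSL on
a separable space. It is generated by $\Pi(\CL_i)$ and $\Pi(\CL^i)$, and also by
$\Pi(\CM_j)$ and $\Pi(\CM^j)$.

The projections $E_a = \Pi(\{x_i \geq a\}) - \Pi(\{x_i > a\})$, for $a \in X_i$, are
orthogonal, have sum $I$, and span $\Pi(\CL_i)''$. For every $s \in S$, the component of
$E_a$ at $s \circ r_a$ is $I$. The component of any $Z \in \Pi(\CL^i)''$ at $s \circ r_a$
equals its component at $s$, since this is true of the generators. Hence $ZE_a = 0$
forces $Z = 0$, and
\[
  \Pi(\CL)'' = \bigoplus_{a \in X_i} \Pi(\CL^i)''E_a
  \cong \Pi(\CL_i)'' \wt \Pi(\CL^i)'' .
\]
Choosing a product state, we see that $\Pi(\CL)$ has a model $X_i \times X'$, where $X'$
is a model of $\Pi(\CL^i)$. In the same way it has a model $Y_j \times Y'$. These models
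are connected, because $\CL$ has no non-trivial complemented element.

As $X_i$ is finite, a comparison of matrix entries shows that
$\Alg\CL(X_i \times X') = \CA_i \wt \Alg\CL(X')$, and similarly for $Y_j \times Y'$. The
isomorphism between the two models therefore gives a unitary equivalence
\[
  \CA_i \wt \Alg\CL(X') \simeq \CB_j \wt \Alg\CL(Y')
\]
that induces the identity on $\Pi(\CL)''$. Apply Theorem~\ref{thm:main}. If
$\CC_{11} \neq \Cb$, then $\CC_{12} = \CC_{21} = \Cb$ by primeness, and so
$\Pi(\CL_i)'' = \Pi(\CM_j)''$. If $\CC_{11} = \Cb$, then
$\Pi(\CL_i)'' \subseteq \Pi(\CM^j)''$. An increasing subset of a product that depends
almost everywhere on one coordinate comes from an increasing subset of that factor, as
one sees by taking a slice. Intersecting with $\Pi(\CL)$ thus proves the claim.

\vspace{.1in}

By Kolmogorov's zero-one law in $Y$, we have $\bigcap_j \CM^j = \{0,I\}$. So for each $i$
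there is a $j$ with $\CL_i = \CM_j$, and it is unique because the lattices $\CM_j$ are
distinct. By symmetry this correspondence is a bijection. The last statement follows from
Lemma~\ref{lem:ring} and Proposition~\ref{prop:model}, since a finite partially ordered
set is determined by its lattice of increasing subsets.
\end{proof}

For a sequence $\mathbf{p} = (p_n)$ in $(0,1)$, let $\mu_{\mathbf{p}}$ be the product
measure on $\{0,1\}^{\Nb}$ that gives the set $\{x_n = 1\}$ measure $p_n$. Let
$\CL_{\mathbf{p}}$ be its lattice of increasing sets, and let $\CT_{\mathbf{p}}$ be the
corresponding infinite tensor product of copies of $\CT$. For constant sequences, the
equivalence of (iii) and (iv) below is Arveson's theorem \cite[Chapter 3]{Arv74}.

\begin{cor}\label{cor:arveson}
For sequences $\mathbf{p}$ and $\mathbf{q}$ in $(0,1)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\CT_{\mathbf{p}}$ and $\CT_{\mathbf{q}}$ are unitarily equivalent;
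\item[(ii)] $\CT_{\mathbf{p}}$ and $\CT_{\mathbf{q}}$ are isomorphic as rings;
\item[(iii)] $\CL_{\mathbf{p}}$ and $\CL_{\mathbf{q}}$ are order isomorphic;
\item[(iv)] there is a permutation $\sigma$ of $\Nb$ such that
\[
  \sum_n \Big(1 - \sqrt{p_nq_{\sigma(n)}}
  - \sqrt{(1-p_n)(1-q_{\sigma(n)})}\Big) < \infty .
\]
\end{itemize}
The same holds with $\Alg\CL_{\mathbf{p}}$ and $\Alg\CL_{\mathbf{q}}$ in place of
$\CT_{\mathbf{p}}$ and $\CT_{\mathbf{q}}$.
\end{cor}

\begin{proof}
For either pair of algebras, (iv) implies (i) by Kakutani's theorem, and (ii) implies
(iii) by Lemma~\ref{lem:ring}. Clearly (i) implies (ii).

Let $\theta$ be an order isomorphism as in (iii). By Theorem~\ref{thm:ring}, we may
permute $\mathbf{q}$ so that $\theta$ takes the class of each coordinate set to the class
of the same set. It then does so for every increasing clopen set, and for the limit
superior of any sequence of such sets. Suppose that the series in (iv) diverges for
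$\sigma = \id$. By symmetry we may assume that it diverges over $N = \{n : p_n < q_n\}$.
Let $\ell_m$ be the density of $\mu_{\mathbf{q}}$ with respect to $\mu_{\mathbf{p}}$ on
the coordinates in $N \cap \{1,\dots,m\}$. This is an increasing function, so
$U_m = \{\ell_m \geq 1\}$ is an increasing clopen set. Both $\mu_{\mathbf{p}}(U_m)$ and
$1 - \mu_{\mathbf{q}}(U_m)$ are at most
\[
  \int \sqrt{\ell_m}\,d\mu_{\mathbf{p}}
  = \prod_{n \in N,\ n \leq m}
  \Big(\sqrt{p_nq_n} + \sqrt{(1-p_n)(1-q_n)}\Big),
\]
which tends to $0$. By the Borel--Cantelli lemma, the limit superior of a subsequence of
$(U_m)$ is null for $\mu_{\mathbf{p}}$ and conull for $\mu_{\mathbf{q}}$. Then
$\theta(0) = I$, which is absurd. Hence (iv) holds.
\end{proof}

\begin{question}
Do any two tensor decompositions of a connected CSL have a common refinement up to order
isomorphism? The proof of Theorem~\ref{thm:ring} finds one measure class for which both
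decompositions are products, and it uses atoms to do so. We do not know whether such a
class exists in general.
\end{question}

\end{document}
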